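\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title{The propagating front of 1D Bloch electrons\\
in a constant electric field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}
We give a short proof of the theorem of Bentosela, Duclos, Nenciu and Moldoveanu
on the propagating front of a Bloch electron in a constant electric field. It
covers their whole class of periodic potentials, $\hat V(n)=O(|n|^{-r})$ with
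$r>0$, and gives a smaller error term. The proof uses unitarity to express the
probability of passing a Bragg reflection through an amplitude which is needed
only to first order. No effective Hamiltonian, adiabatic propagator or Dyson
series is required. Absence of localization in momentum space and growth of the
energy of the driven quantum ring follow.
\end{quote}

\section{Introduction}

An electron in a one-dimensional crystal and a constant electric field is
described, in suitable units, by the Stark--Wannier Hamiltonian
\[
H^{SW}=-\frac{d^2}{dx^2}-x+V_{\rm per}(x),\qquad
V_{\rm per}(x+2\pi)=V_{\rm per}(x).
\]
The same model governs a quantum ring driven by a linearly growing flux
\cite{AvN}. The field accelerates the electron. Twice per Bloch period the
momentum meets a Bragg condition, and part of the wave is reflected. The
\emph{propagating front} is the part which escapes all these reflections.

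The spectrum of $H^{SW}$ for rough potentials has been studied through the
stationary equation; see Perelman \cite{P} and, for the Dirac comb, Frank and
Larson \cite{FL}. On the dynamical side, Ao \cite{Ao} predicted that a front
survives for potentials less singular than the Dirac comb. He kept only
transitions between adjacent bands and described them by Landau--Zener
formulae. Asch, Bentosela, Duclos and Nenciu \cite{ABDN} proved that the front
survives when $V_{\rm per}$ has positive Sobolev regularity. They add up the
reflection amplitudes, which are summable in that case.

The remaining range was reached by Bentosela, Duclos, Nenciu and Moldoveanu
\cite[Theorem 6.1]{BDNM}. They assume only that the Fourier coefficients
satisfy $\hat V(n)=O(|n|^{-r})$ for some $r>0$, and they compute the weight of
the front. Their proof constructs adiabatic propagators, reduces them by
Sz.-Nagy transformations, finds a $2\times2$ effective Hamiltonian to second
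order, and integrates it by Dyson series with a third order remainder estimate.

The purpose of this paper is to prove their theorem without these four steps.
We show that the front which starts in a high band $k_0$ has weight
\[
\exp\Big(-\pi\sum_{k\ge k_0}\frac{|\hat V(k)|^2}{k}\Big)
+O\Big(\frac{\log k_0}{k_0^{1/2+r}}+\frac{\log^2k_0}{k_0}\Big).
\]
Three observations shorten the argument.

\begin{enumerate}
\item By unitarity, the probability of passing the $k$-th crossing is one minus
the square of an escape amplitude of size $O(k^{-1/2})$. An error $O(\log k/k)$
in this amplitude is not summable, but it becomes summable after squaring. So
the crudest two-level approximation, solved to first order, is enough.
\item The reflected waves can be ignored once we know that they cannot catch up
with the front. This needs only the approximate conservation of the projection
onto the lowest bands. It follows from one contour integral, which is small
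because it vanishes for the free electron.
\item The potential is bounded from $l^1$ to $l^\infty$. All resolvent
estimates then reduce to one harmonic sum.
\end{enumerate}

The division of time into half periods and the choice of spectral gaps are
those of \cite{Ao,ABDN,BDNM}, and the idea that a single chain of transitions
leads to the front is from \cite{Ao,BDNM}. Correcting a projection by the
solution of a commutator equation is a standard device of adiabatic theory
\cite{K,ASY,N1}; for its use with growing gaps see \cite{N2,BDNM}. The first
observation is a form of the optical theorem. No estimate from these papers is
used. Besides textbook operator theory we quote only the existence of the
propagator. We do not reprove the effective Hamiltonian or the full transfer
matrices of \cite[Sections 4 and 5]{BDNM}, since the front does not require them.

Section 2 fixes the notation and contains the resolvent estimate. Section 3
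treats transitions across a gap, and Section 4 treats a single crossing. The
main result, Theorem \ref{main}, and its consequences are in Section 5. An
appendix, not needed for the rest, recovers the adiabatic theorem of \cite{BDNM}
for all $r>-\frac12$. In each section the statements precede the proofs.

\section{Preliminaries}

We assume $\hat V(-n)=\overline{\hat V(n)}$, $\hat V(0)=0$ (a choice of the
zero of energy), and
\[
\|V\|_r:=\sup_{n\in\Z}\langle n\rangle^r|\hat V(n)|<\infty
\quad\text{for some } r\ge0,\qquad \langle n\rangle:=\sqrt{1+n^2}.
\]
The constants $C$, those in $O(\cdot)$, and the meaning of ``large'' depend only
on $r$ and $\|V\|_r$. Norms without a subscript refer to $l^2(\Z)$. Its
canonical basis is $(e_n)$, and $P^0$ is the orthogonal projection onto $e_0$.

The temporal gauge and the Bloch decomposition lead to the operators
$H(t)=H_0(t)+V$ in $l^2(\Z)$, where
\[
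H_0(t)e_n=E_n(t)e_n,\qquad E_n(t)=(n+t)^2,\qquad
(Vf)_m=\sum_n\hat V(m-n)f_n .
\]
Let $\HH^{\pm1}=\{f:(\langle n\rangle^{\pm1}f_n)\in l^2\}$. Then
$\HH^1\subset l^1$, $l^\infty\subset\HH^{-1}$, and
\begin{equation}\label{V}
\|Vf\|_\infty\le\|V\|_0\|f\|_1 .
\end{equation}
By the Cauchy--Schwarz inequality,
$\|f\|_1^2\le\langle f,(H_0(t)+a^2)f\rangle\sum_n(E_n(t)+a^2)^{-1}$, and the
last sum tends to zero as $a\to\infty$, uniformly in $t$. So the form sum
$H(t)$ is self-adjoint, with form domain $\HH^1$ and compact resolvent, and
$H(t)\ge-C$. We denote by $\varphi_1(t),\varphi_2(t),\dots$ its orthonormal
eigenvectors, in order of increasing eigenvalue.

We use the following theorem of Kisy\'nski \cite{Ki}; see also
\cite[Theorem II.27]{S}. If the self-adjoint operators $H(t)$ are uniformly
bounded below, have a common form domain $\HH^1$, and are $C^2$ in $t$ with
values in $\BB(\HH^1,\HH^{-1})$, then there is a unique unitary propagator
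$U(t,s)$ such that, for $f\in\HH^1$, the function $\psi(t)=U(t,s)f$ is
continuous in $\HH^1$, is $C^1$ in $\HH^{-1}$, and solves $i\dot\psi=H\psi$.
For two such solutions $\chi,\psi$, and for $B(t)$ of class $C^1$ with values
in $\BB(\HH^{-1},\HH^1)$, the product rule gives
\begin{equation}\label{heis}
\frac d{dt}\langle\chi,B\psi\rangle=\langle\chi,(\dot B+i[H,B])\psi\rangle .
\end{equation}
The Stark--Wannier evolution is given, on the Fourier side, by
\begin{equation}\label{SW}
(e^{-itH^{SW}}f)^\wedge(q+t+n)
=\sum_m\langle e_n,U(q+t,q)e_m\rangle\,\hat f(q+m).
\end{equation}
The shift $Te_n=e_{n+1}$ satisfies
\begin{equation}\label{shift}
H(t+1)=T^*H(t)T,\qquad U(t+1,s+1)=T^*U(t,s)T .
\end{equation}
A high initial momentum is thus equivalent to a late initial time, and we may
always follow the vector $e_0$. The level $E_0$ crosses $E_{-k}$ at $t=k/2$.
Accordingly we put
\[
\tau_k=\frac k2-\frac14,\qquad J_k=[\tau_k,\tau_{k+1}],\qquad
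U_k=U(\tau_{k+1},\tau_k),\qquad \eta_k=\frac{\log k}{k}.
\]

Let $j$ be a positive integer. We call $t$ \emph{$j$-regular} if
$\dist(t-j/2,\Z)\ge\frac14$. These times form the intervals $J_k$ with $k-j$
odd. In particular every $\tau_k$ is $j$-regular for all $j$. Let $\Gamma_j$ be
the positively oriented circle $|z|=j^2/4$, and write
\[
R=(H(t)-z)^{-1},\qquad R_0=(H_0(t)-z)^{-1},\qquad \Delta=R-R_0 .
\]

\begin{lemma}\label{key}
Let $j$ be large and let $t$ be $j$-regular. Then
\begin{equation}\label{sum}
\sum_{n\in\Z}\frac1{|E_n(t)-j^2/4|}\le C\eta_j .
\end{equation}
For $z\in\Gamma_j$ the resolvent $R$ exists and is analytic near $t$, with
values in $\BB(\HH^{-1},\HH^1)$. For $l=0,1,2$,
\begin{equation}\label{res}
\sup_{z\in\Gamma_j}\big(\|\partial_t^lR_0\|+\|\partial_t^lR\|\big)\le\frac Cj,
\qquad
\oint_{\Gamma_j}\|\partial_t^l\Delta\|\,|dz|\le C\eta_j .
\end{equation}
\end{lemma}

For such $j$ and $t$, the spectral projection of $H(t)$ below $j^2/4$ is
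\[
Q_j(t)=\frac i{2\pi}\oint_{\Gamma_j}R\,dz .
\]
Its free counterpart $Q_j^0(t)$ projects onto the $j$ vectors $e_n$ with
$|n+t|<j/2$, and is locally constant in $t$.

\begin{corollary}\label{proj}
For large $j$ and $j$-regular $t$, the projection $Q_j(t)$ has rank $j$, and
\begin{equation}\label{Q}
\|Q_j(t)-Q_j^0(t)\|+\|\dot Q_j(t)\|\le C\eta_j .
\end{equation}
For large $k$, the $k$-th eigenvalue of $H(\tau_k)$ is simple. The projection
onto $\phi_k:=\varphi_k(\tau_k)$ is $P_k:=Q_k(\tau_k)-Q_{k-1}(\tau_k)$, and
\begin{equation}\label{Pk}
\|P_k-P^0\|\le C\eta_k .
\end{equation}
\end{corollary}

\begin{proof}[Proof of Lemma \ref{key}]
Put $d=j^2/4$ and $\delta_n=\big||n+t|-j/2\big|$. Regularity gives
$\delta_n\ge\frac14$, and each interval $[l,l+1)$ contains at most four of the
$\delta_n$. For $z\in\Gamma_j$,
\begin{equation}\label{low}
|E_n(t)-z|\ge|E_n(t)-d|=\delta_n\big(|n+t|+j/2\big)
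\ge\delta_n\max\{j/2,\delta_n\}.
\end{equation}
Summing the reciprocals proves \eqref{sum}. Let $h(z)=\sum_n|E_n(t)-z|^{-2}$.
Then $h\le C\eta_j/j$ on $\Gamma_j$, and the Poisson integral gives
\begin{equation}\label{h}
\oint_{\Gamma_j}h(z)\,|dz|=\sum_n\frac{2\pi d}{|E_n(t)^2-d^2|}
\le\sum_n\frac{2\pi}{|E_n(t)-d|}\le C\eta_j .
\end{equation}

Now replace $t$ by a complex $\zeta$ with $|\zeta-t|\le\frac1{16}$. By
\eqref{low},
\[
|E_n(\zeta)-E_n(t)|\le\tfrac18\big(|n+t|+j/2\big)\le\tfrac12|E_n(t)-z| .
\]
So the diagonal operator $R_0$, taken at time $\zeta$, satisfies
\[
\|R_0\|\le C/j,\qquad \|R_0\|_{l^\infty\to l^1}\le C\eta_j,\qquad
\|R_0\|_{l^2\to l^1}=\|R_0\|_{l^\infty\to l^2}\le2h(z)^{1/2}.
\]
By \eqref{V}, $\|R_0V\|_{l^1\to l^1}\le\frac12$ for large $j$. Hence $1+R_0V$
is invertible on $l^1$. It is also invertible on $\HH^1$, because $R_0V$ maps
$l^1$ into $\HH^1$. Thus $H(\zeta)-z=(H_0(\zeta)-z)(1+R_0V)$ is an isomorphism
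from $\HH^1$ onto $\HH^{-1}$. Its inverse is analytic in $\zeta$, and
\[
\Delta=-R_0V(1+R_0V)^{-1}R_0,\qquad \|\Delta\|\le8\|V\|_0\,h(z).
\]
Cauchy's inequalities in $\zeta$ give $\|\partial_t^lR_0\|\le C/j$ and
$\|\partial_t^l\Delta\|\le Ch(z)$ for $l\le2$. The two bounds on $h$ now give
\eqref{res}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Since $Q_j-Q_j^0=\frac i{2\pi}\oint\Delta\,dz$, \eqref{Q} follows from
\eqref{res}. Orthogonal projections at distance less than one have equal rank.
Finally, $Q_k^0(\tau_k)-Q_{k-1}^0(\tau_k)=P^0$.
\end{proof}

\section{The adiabatic estimate}

The bound on $\dot Q_j$ in \eqref{Q} is not summable in $j$. The actual
transitions across the gap are smaller by a factor $j$.

\begin{theorem}\label{adia}
Let $j$ be large, $k-j$ odd and $s,t\in J_k$. Then
\[
\|Q_j(t)U(t,s)-U(t,s)Q_j(s)\|\le C\eta_j/j .
\]
\end{theorem}

\begin{proof}
Define
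\[
Y_j(t)=-\frac1{2\pi}\oint_{\Gamma_j}R\dot R\,dz .
\]
From $\dot R=-R\dot HR$ we get
\[
[H,R\dot R]=(H-z)R\dot R-R\dot R(H-z)=\dot R+R^2\dot H .
\]
The integral of $R^2=\partial_zR$ over $\Gamma_j$ is zero. Therefore
\begin{equation}\label{comm}
\dot Q_j+i[H,Y_j]=0 .
\end{equation}
The integral of $R_0\dot R_0$ is zero too, because this operator is diagonal
with entries $-\dot E_n(E_n-z)^{-3}$. Subtracting it, we find
\[
Y_j=-\frac1{2\pi}\oint_{\Gamma_j}(\Delta\dot R+R_0\dot\Delta)\,dz ,
\]
and \eqref{res} gives
\begin{equation}\label{Y}
\|Y_j\|+\|\dot Y_j\|\le C\eta_j/j .
\end{equation}
Apply \eqref{heis} to $B=Q_j+Y_j$. By \eqref{comm}, $\dot B+i[H,B]=\dot Y_j$.
Integration yields
\[
\|U(t,s)^*Q_j(t)U(t,s)-Q_j(s)\|
\le2\sup_{J_k}\|Y_j\|+\tfrac12\sup_{J_k}\|\dot Y_j\| .\qedhere
\]
\end{proof}

\section{One crossing. The transition probability}

The amplitude for the front to pass the $k$-th crossing is
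$\alpha_k:=\langle\phi_{k+1},U_k\phi_k\rangle$. We compare it with
\begin{equation}\label{gamma}
\gamma_k:=|\hat V(k)|^2\,\Big|\int_{-1/4}^{1/4}e^{ik\sigma^2}d\sigma\Big|^2
=\frac{\pi|\hat V(k)|^2}{k}\,
\Big|\erf\Big(\frac{i-1}4\sqrt{\frac k2}\,\Big)\Big|^2 ,
\end{equation}
where $\erf z=2\pi^{-1/2}\int_0^ze^{-w^2}dw$. The Fresnel integral is bounded,
so $\int e^{\pm ik\sigma^2}d\sigma=O(k^{-1/2})$ over every interval. In
particular $\gamma_k\le Ck^{-1-2r}$.

\begin{theorem}\label{cross}
For large $k$ and $s\le t$ in $J_k$,
\[
\|(1-P^0)U(t,s)e_0\|
=|\hat V(k)|\,\Big|\int_s^te^{-ik(\sigma-k/2)^2}d\sigma\Big|+O(\eta_k).
\]
\end{theorem}

\begin{corollary}\label{alpha}
For large $k$,
\[
\big||\alpha_k|^2-e^{-\gamma_k}\big|
\le C\Big(\frac{\log k}{k^{3/2+r}}+\frac{\log^2k}{k^2}\Big).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{cross}]
On $J_k$ let $\Pi=Q_{k+1}-Q_{k-1}$. This projection has rank two, and its free
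counterpart projects onto $e_0$ and $e_{-k}$. Put $\psi(t)=U(t,s)e_0$ and
$u=\Pi\psi$. Theorem \ref{adia} and \eqref{Q} give
\begin{equation}\label{u}
u=\psi+O(\eta_k),\qquad
i\dot u=Hu+i\dot\Pi\psi=Hu+O(\eta_k).
\end{equation}

We first show that only two coordinates of $u$ matter. Let $f$ be a normalized
eigenvector of $H(t)$ in the range of $\Pi(t)$, with eigenvalue $\lambda$. Then
$\lambda$ lies between $(k-1)^2/4$ and $(k+1)^2/4$, while $E_n$ lies outside
this interval for $n\ne0,-k$. So \eqref{sum}, with $j=k\pm1$, gives
$\sum_{n\ne0,-k}|E_n-\lambda|^{-1}\le C\eta_k$. Since
$(E_n-\lambda)f_n=-(Vf)_n$, the finite number $S=\sum_{n\ne0,-k}|f_n|$
satisfies
\[
S\le C\eta_k\|f\|_1\le C\eta_k(2+S).
\]
Hence $S\le C\eta_k$. As $u$ is a combination of two orthonormal vectors of
this kind and $\|u\|\le1$,
\begin{equation}\label{tail}
\sum_{n\ne0,-k}|u_n|\le C\eta_k .
\end{equation}

Let $\theta_n(t)=\int_{k/2}^tE_n$, and set $a=e^{i\theta_0}u_0$ and
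$b=e^{i\theta_{-k}}u_{-k}$. Note that $\theta_0-\theta_{-k}=k(t-k/2)^2$. By
\eqref{V}, \eqref{u} and \eqref{tail},
\begin{equation}\label{LZ}
i\dot a=\hat V(k)\,e^{ik(t-k/2)^2}\,b+O(\eta_k),\qquad
i\dot b=\overline{\hat V(k)}\,e^{-ik(t-k/2)^2}\,a+O(\eta_k),
\end{equation}
with $|a(s)|=1+O(\eta_k)$, $b(s)=O(\eta_k)$ and $|a|,|b|\le1$. Put
$G(t)=\int_s^te^{-ik(\sigma-k/2)^2}d\sigma=O(k^{-1/2})$. Integrating the second
equation by parts, we obtain
\begin{equation}\label{b}
b(t)=-i\,\overline{\hat V(k)}\,\Big(G(t)a(t)-\int_s^tG\dot a\Big)+O(\eta_k).
\end{equation}
Since $\dot a=O(1)$, this shows that $b=O(k^{-1/2})$. The first equation in
\eqref{LZ} then gives $\dot a=O(k^{-1/2})$, so $|a|=1+O(k^{-1/2})$. Inserting
these two bounds in \eqref{b}, we find $|b|=|\hat V(k)|\,|G|+O(\eta_k)$.
Finally, $\|(1-P^0)\psi\|=|b|+O(\eta_k)$ by \eqref{u} and \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alpha}]
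By unitarity, \eqref{Pk} and Theorem \ref{cross},
\[
\sqrt{1-|\alpha_k|^2}=\|(1-P_{k+1})U_kP_k\|
=\|(1-P^0)U_kP^0\|+O(\eta_k)=\sqrt{\gamma_k}+O(\eta_k).
\]
Square this, and use $\gamma_k\le Ck^{-1-2r}$ and
$e^{-\gamma_k}=1-\gamma_k+O(k^{-2})$.
\end{proof}

\section{The long time behaviour. Consequences}

For integers $K\ge k_0$ let
\[
\PP(k_0,K)=|\langle\phi_K,U(\tau_K,\tau_{k_0})\phi_{k_0}\rangle|^2 .
\]
With $t_N=-\frac14+\frac N2$, the propagating front of \cite{Ao,BDNM} is
\[
\PP(N)=|\langle\varphi_{2n_0-2+N}(t_N),U(t_N,t_0)\varphi_{2n_0-2}(t_0)\rangle|^2 .
\]
Since $\tau_{2n_0-2+N}=t_N+n_0-1$, \eqref{shift} shows that
$\PP(N)=\PP(2n_0-2,\,2n_0-2+N)$.

\begin{theorem}\label{main}
Let $r\ge0$ and let $k_0$ be large. Then $\PP(k_0,K)$ converges as
$K\to\infty$, and for every $K\ge k_0$
\begin{equation}\label{front}
\Big|\PP(k_0,K)-\exp\Big(-\sum_{k=k_0}^{K-1}\gamma_k\Big)\Big|
\le C\Big(\frac{\log k_0}{k_0^{1/2+r}}+\frac{\log^2k_0}{k_0}\Big).
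\end{equation}
In particular, if $r>0$ and $n_0$ is large, then
\begin{equation}\label{BD}
\lim_{N\to\infty}\PP(N)=\exp\Big\{-2\sum_{l=0}^\infty
\frac{|\hat V(2n_0+l-2)|^2}{n_0+\frac l2-1}\,c_{2,n_0+\frac l2}\Big\}
\,(1+\mathcal R),
\end{equation}
where $c_{2,m}=\frac\pi4\big|\erf\big(\frac{i-1}4\sqrt{m-1}\big)\big|^2$ and
\begin{equation}\label{R}
|\mathcal R|\le\frac{C\log^2n_0}{n_0^{\min\{1/2+r,\,1\}}} .
\end{equation}
\end{theorem}

This contains \cite[Theorem 6.1]{BDNM}. That theorem asserts \eqref{BD} for the
lower limit. Its bound for $\mathcal R$ is the sum of a term of order
$n_0^{-2r}$ and a term of the order \eqref{R} with $\log^8$ in place of
$\log^2$. (For $r>0$ the exponent $\min\{1+8r,\frac12+5r,\frac12+r,1\}$ given
there equals $\min\{\frac12+r,1\}$.)

\begin{corollary}\label{cons}
Let $r>0$ and $D=-i\,d/dx$.
\begin{itemize}
\item[(i)] If $p$ is large and $\hat f$ is supported in $[p,p+1)$, then for all
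$t\ge0$
\[
\|\mathbf 1_{[p+t,p+t+1)}(D)\,e^{-itH^{SW}}f\|^2
\ge\big(1-Cp^{-\min\{2r,1/2\}}\big)\|f\|^2 .
\]
\item[(ii)] The continuous spectrum of $H^{SW}$ is not empty.
\item[(iii)] For large $k_0$, the states
$\psi_K=U(\tau_K,\tau_{k_0})\phi_{k_0}$ of the driven ring satisfy
\[
\langle\psi_K,H(\tau_K)\psi_K\rangle
\ge\big(1-Ck_0^{-\min\{2r,1/2\}}\big)\frac{(K-1)^2}4-C .
\]
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_k=1-Q_{k-1}(\tau_k)$ and $F_k'=1-Q_k(\tau_k)=F_k-P_k$. At time $\tau_k$
these project onto the bands of index $\ge k$ and $>k$ respectively. We claim
that, with $\varepsilon_k=C\eta_k/k$,
\begin{equation}\label{speed}
\|F_{k+1}U_k(1-F_k)\|\le\varepsilon_k,\qquad
\|F'_{k+1}U_k(1-F'_k)\|\le\varepsilon_k .
\end{equation}
That is, what is behind the front stays behind, and nothing gets ahead of it.
Indeed, Theorem \ref{adia} with $j=k-1$ and $j=k+1$ gives, up to errors of norm
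at most $\varepsilon_k$,
\[
U_k(1-F_k)\approx Q_{k-1}(\tau_{k+1})U_k,\qquad
F'_{k+1}U_k\approx U_k\big(1-Q_{k+1}(\tau_k)\big).
\]
Since $F_{k+1}Q_{k-1}(\tau_{k+1})=0$ and $(1-Q_{k+1}(\tau_k))(1-F_k')=0$, this
proves \eqref{speed}.

Put
\[
\psi_k=U(\tau_k,\tau_{k_0})\phi_{k_0},\qquad
A_k=\prod_{l=k_0}^{k-1}\alpha_l,\qquad \xi_k=F_k\psi_k-A_k\phi_k ,
\]
so that $\xi_{k_0}=0$. Apply $F_{k+1}U_k$ to
$\psi_k=\xi_k+(1-F_k)\psi_k+A_k\phi_k$, and use
$F_{k+1}U_k\phi_k=\alpha_k\phi_{k+1}+F'_{k+1}U_k\phi_k$. The result is
\[
\xi_{k+1}=F_{k+1}U_k\xi_k+F_{k+1}U_k(1-F_k)\psi_k+A_kF'_{k+1}U_k\phi_k .
\]
As $F_k'\phi_k=0$ and $|A_k|\le1$, \eqref{speed} gives
$\|\xi_{k+1}\|\le\|\xi_k\|+2\varepsilon_k$. Therefore
\[
|\langle\phi_K,\psi_K\rangle-A_K|=|\langle\phi_K,\xi_K\rangle|
\le2\sum_{k\ge k_0}\varepsilon_k\le C\,\frac{\log k_0}{k_0}.
\]
The numbers $|\alpha_k|^2$ and $e^{-\gamma_k}$ lie in $[0,1]$, so their
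products over $k_0\le k<K$ differ by at most
$\sum_{k\ge k_0}\big||\alpha_k|^2-e^{-\gamma_k}\big|$. Corollary \ref{alpha}
now gives \eqref{front}.

By \eqref{speed}, each of the nonnegative sequences $\|F_k\psi_k\|$ and
$\|F_k'\psi_k\|$ increases by at most $\varepsilon_k$ at step $k$. Since
$\sum\varepsilon_k<\infty$, both converge. Hence so does
$\PP(k_0,K)=\|F_K\psi_K\|^2-\|F_K'\psi_K\|^2$.

Finally let $r>0$ and $k_0=2n_0-2$. Setting $k=k_0+l$ in \eqref{gamma}, we see
that the exponent in \eqref{BD} is exactly $-\sum_{k\ge k_0}\gamma_k$. This sum
is $O(k_0^{-2r})$, so dividing \eqref{front} by its exponential gives \eqref{R}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}]
Put $\kappa=\min\{2r,\frac12\}$. By \eqref{front},
$\PP(k_0,K)\ge1-Ck_0^{-\kappa}$. This proves (iii), because $H(\tau_K)\ge-C$
and the eigenvalue of $\phi_K$ exceeds $(K-1)^2/4$.

For (i) we show that
\begin{equation}\label{plane}
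|\langle e_0,U(t,s)e_0\rangle|^2\ge1-Cs^{-\kappa}
\qquad\text{for large $s$ and all } t\ge s .
\end{equation}
By Theorem \ref{cross}, the evolution within one interval $J_k$ maps $e_0$ to
$e_0$, up to a phase and an error $O(k^{-1/2})$. So we may discard the
incomplete intervals at the two ends of $[s,t]$. On what remains, \eqref{plane}
follows from \eqref{Pk} and the bound on $\PP$. By \eqref{SW}, the left side of
(i) equals
$\int_p^{p+1}|\langle e_0,U(q+t,q)e_0\rangle|^2|\hat f(q)|^2dq$, and (i)
follows.

We deduce (ii) as in \cite{ABDN}. The orbit of a vector in the pure point
subspace is relatively compact, and the projections in (i) tend strongly to
zero as $t\to\infty$. So for large $p$ no nonzero $f$ as in (i) lies in that
subspace.
\end{proof}

\begin{remark}
We have $\gamma_k=\pi|\hat V(k)|^2k^{-1}(1+O(k^{-1/2}))$. Hence \eqref{front}
remains true with the Landau--Zener exponents $\pi|\hat V(k)|^2/k$ in place of
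$\gamma_k$, which is the formula in the introduction. For the Dirac comb,
$\hat V(n)=g$ for $n\ne0$, it reads
$\PP(k_0,K)=(k_0/K)^{\pi g^2}+O(k_0^{-1/2}\log k_0)$. The error is additive, so
this does not decide whether a front survives in that case.
\end{remark}

\appendix
\section{Appendix. The adiabatic theorem for $r>-\frac12$}

Sections 2 and 3 also give the high energy adiabatic theorem
\cite[Theorem 3.1]{BDNM}. Let $r>-\frac12$, put $\beta=\max\{0,-r\}$, and
redefine $\eta_j=j^{2\beta-1}\log j$. With $w_n=\langle n+t\rangle^\beta$ we
have $|\hat V(m-n)|\le Cw_mw_n$. So \eqref{V} holds, with a constant $C$, for
the norms $\|wf\|_1$ and $\|f/w\|_\infty$. The embeddings of $\HH^1$ and into
$\HH^{-1}$ persist, because $\beta<\frac12$. From \eqref{low} and
$w_n\le C\max\{j/2,\delta_n\}^\beta$ we get
\[
\sum_nw_n^2\,|E_n(t)-j^2/4|^{-1}\le C\eta_j .
\]
With these norms and $h(z)=\sum_nw_n^2|E_n(t)-z|^{-2}$, the proofs of
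\eqref{res}, \eqref{Q}, \eqref{comm} and \eqref{Y} are unchanged.

For large $j$, on an interval $J_k$ with $k-j$ odd, set
\[
(\Pi_1,\Pi_2,\Pi_3)=(Q_{j-2},\,Q_j-Q_{j-2},\,1-Q_j),\qquad
X=i\sum_\nu\Pi_\nu\dot\Pi_\nu .
\]
Let $U^A$ be the propagator of $H-X$. By \eqref{comm}, $X=[H,Z]$, where
\[
Z=\Pi_1Y_{j-2}+\Pi_2(Y_j-Y_{j-2})-\Pi_3Y_j .
\]
Hence, on $\HH^1$ in the sense of forms,
\[
\frac d{dt}\,U^A(t,s)^*(1+Z)U(t,s)=U^A(t,s)^*(\dot Z-iXZ)U(t,s).
\]
By \eqref{Q} and \eqref{Y}, $\|X\|\le C\eta_j$ and
$\|Z\|+\|\dot Z\|\le C\eta_j/j$. Integration gives
\[
\|U(t,s)-U^A(t,s)\|\le Cj^{2\beta-2}\log j,\qquad s,t\in J_k .
\]
The cases $(k,j)=(0,2m-1)$ and $(1,2m)$ are the two estimates of
\cite[Theorem 3.1]{BDNM} for large $m$, with one logarithm less.

\end{document}
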